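\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\pr{\operatorname{pr}}
\def\conj{\operatorname{conj}}

\begin{document}

\title[Real symplectic isotopy up to degree six]{Real symplectic isotopy of plane curves up to degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonsingular real symplectic curve of degree $3\le d\le 6$ in $\C P^2$ is isotopic, through real symplectic curves, to a real algebraic one. In particular, real symplectic sextics form exactly 64 isotopy classes. The main step is an algebraicity theorem for real pseudoholomorphic tetragonal curves.
\end{abstract}

\maketitle

\section{Introduction}
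The subject of this paper is the real symplectic isotopy problem: can a symplectic surface in $\C P^2$ which is invariant under complex conjugation be moved, through such surfaces, to a real algebraic curve?

The problem has two origins. One is Hilbert's 16th problem. The classical restrictions on the ovals of an algebraic curve remain valid for symplectic curves \cite{V}. Up to degree 6 they force the real locus to look like an algebraic one, but they do not determine the isotopy class of the surface. The other origin is the same question without conjugation. It was answered positively by V.~Shevchishin \cite{Sh} up to degree 6, by B.~Siebert and G.~Tian \cite{ST} up to degree 17, and in all degrees in recent preprints of Gu and of J.~Li, Y.~Li and H.-Y.~Sun (see \cite{LLS}).

Over the reals singular curves form walls, and no such general theorem holds. S.~Orevkov \cite{O2} found counterexamples in all degrees congruent to 9 modulo 12. If nodes are allowed, a counterexample exists already in degree 7: it is the union of a sextic and a line \cite{OS} (see also \cite{B} for symmetric curves of degree 7). As far as we know, the problem has been open for nonsingular quintics and sextics.

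By a {\it real symplectic manifold} $(X,\omega,c)$ we mean a closed symplectic 4-manifold with an involution such that $c^*\omega=-\omega$. A {\it real symplectic curve} is a closed embedded $c$-invariant surface $C\subset X$ on which $\omega$ vanishes nowhere, and an {\it isotopy} is a smooth family of such curves. Isomorphisms and smooth variations of $(\omega,C)$ generate the {\it deformation equivalence} of quadruples $(X,\omega,c,C)$. The plane $\C P^2$ is taken with the Fubini-Study form and the standard conjugation.

Here is the main result.

\begin{theorem}\label{main}
Every real symplectic curve of degree $3\le d\le6$ in $\C P^2$ is isotopic to a real algebraic curve.
\end{theorem}

We leave lines and conics aside. Degrees 7 and 8 remain open.

A nonsingular real algebraic curve of degree at most 6 is determined up to rigid isotopy by the isotopy class of its real locus in $\R P^2$ and by whether this locus divides the curve. This is classical for $d\le4$, and is due to V.~Kharlamov \cite{Kh} for $d=5$ and to V.~Nikulin \cite{N} for $d=6$; see the survey \cite{DK}. Symplectic isotopies preserve both data, so Theorem \ref{main} gives a complete classification.

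\begin{theorem}
For $3\le d\le 6$, the isotopy classes of real symplectic curves of degree $d$ correspond bijectively to the rigid isotopy classes of nonsingular real algebraic curves of degree $d$. Their number is $2$, $6$, $9$ and $64$ for $d=3,4,5$ and $6$. \qed
\end{theorem}

Theorem \ref{main} is deduced from a statement on ruled surfaces.

\begin{theorem}\label{ruled}
Let $(X,\omega,c)$ be a real symplectic manifold, $J$ a tame $c$-anti-invariant almost complex structure, and $X\to S^2$ a smooth equivariant fibration by $J$-holomorphic spheres. Let $C$ be a nonsingular $c$-invariant $J$-holomorphic curve, possibly disconnected, whose intersection number with a fiber is $4$. If $-16\le\chi(C)<8$, then $(X,\omega,c,C)$ is deformation equivalent to a real algebraic curve on a real Hirzebruch surface with a K\"ahler form.
\end{theorem}

The closest earlier results concern elliptic Lefschetz fibrations over $S^2$ and the associated trigonal curves. Without a real structure, they are algebraic by the theorem of Moishezon and Livn\'e \cite{Mo}. N.~Salepci \cite{Sa} found non-algebraic real fibrations, already with 12 singular fibers, while A.~Degtyarev and N.~Salepci \cite{DS} proved that the maximal ones are algebraic. The examples of \cite{Sa} are compatible with Theorem \ref{ruled}, since during a deformation two real singular fibers may merge and leave the real line.

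\section{Tools}
We use three groups of tools: (1) Gromov's theory of $J$-holomorphic spheres; (2) equivariant surgeries which turn a plane curve into a curve on a ruled surface; (3) braided curves, together with Thurston's construction of symplectic forms.

The word {\it real} means invariant for subsets, equivariant for maps, and anti-invariant for 2-forms and almost complex structures. Real tame structures form a contractible space, and a real symplectic curve is holomorphic for one of them \cite{W}. An embedded $J$-sphere of square at least $-1$ is automatically regular \cite{HLS}. For a tame $J$ on $\C P^2$, each complex tangent direction determines a unique $J$-line, depending smoothly on the data, and two distinct $J$-lines meet once and transversally \cite{G}.

\begin{lemma}[Rulings, {\it cf.} \cite{McD}]\label{ruling}
Let $H_2(X)$ be generated by embedded symplectic spheres $F$ and $S$ with $F^2=0$, $F\cdot S=1$, $S^2=-n<0$ and $c_*[F]=-[F]$. If $J$ is real and tame and $S$ is $J$-holomorphic, then the $J$-spheres of class $[F]$ are the fibers of a smooth equivariant fibration over $S^2$.
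\end{lemma}

\begin{proof}
By \cite{McD}, a stable rational $J$-curve of class $[F]$ passes through every point, and these curves form a fibration if all of them are irreducible. Let $aS+bF$ be the class of a simple $J$-sphere other than $S$. Positivity of intersections gives $b\ge na$, and adjunction gives $(a-1)(2b-na-2)\ge0$. If $a<0$, then $b\ge1$ by positivity of area, and the second inequality fails. So all components have $a,b\ge0$, and $[F]$ cannot split.
\end{proof}

\begin{lemma}[From deformation to isotopy]\label{transport}
If a real symplectic curve $C\subset\C P^2$ is deformation equivalent to a real algebraic curve $A\subset\C P^2$, then $C$ is isotopic to $A$.
\end{lemma}

\begin{proof}
As $b_2=1$, rescaling makes each variation of the form cohomologically constant. By the equivariant Moser argument, $C$ is isotopic to $\varphi(A)$ for a real symplectomorphism $\varphi$. To get rid of $\varphi$ we concentrate $A$ near concurrent lines ({\it cf.} \cite{LLS}). Take a real affine chart whose line at infinity is transverse to $A$. As $\delta\to0$, the homothetic curves $\delta A$ converge, smoothly away from the origin, to a union $Z$ of $d$ distinct lines.

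Join the standard structure $J_0$ to $J_1=\varphi_*J_0$ by real tame structures $J_t$. The frame bundle of $\R P^2$ is connected. Hence there is a path of real local charts $\kappa_t:(\C^2,0)\to\C P^2$, with $d\kappa_t(0)$ complex linear for $J_t$, from the affine chart $\kappa_0$ to $\kappa_1=\varphi\circ\kappa_0$. Let $Z_t$ be the union of the $J_t$-lines tangent at $\kappa_t(0)$ to the branches of $\kappa_t(Z)$. In the ball of radius $r/2$ of the chart $\kappa_t$ replace $Z_t$ by $\delta A$, and interpolate equivariantly between the two in the shell $r/2\le|x|\le r$. The new tangent planes are $O(r+\delta/r)$-close to complex lines. So for $\delta\ll r\ll1$ we get an isotopy of real symplectic curves. For $t=0$ and $t=1$ these curves coincide in the inner ball with $\delta A$ and $\varphi(\delta A)$, respectively, and are $C^1$-close to them elsewhere.
\end{proof}

Let a real surface be smooth and symplectic outside a real point $p$. Suppose that near $p$, in real complex coordinates tamed by the form, it is a holomorphic curve $f=0$. Its {\it smoothings} are the nonsingular curves $f+\chi g=0$, where $\chi$ is an invariant cut-off function and $g$ is a sufficiently small real holomorphic function. They are real symplectic curves. The algebraic counterpart of the next lemma, for sextics, is due to I.~Itenberg \cite{I}.

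\begin{lemma}[Contraction of an oval]\label{oval}
Let $C\subset\C P^2$ be a real symplectic curve, and $D\subset\R P^2$ a closed disc with $D\cap C=\partial D$. Then $C$ is isotopic to a smoothing of a curve with one node, given by $z_1^2+z_2^2=0$ in a real Darboux chart.
\end{lemma}

\begin{proof}
The equivariant Weinstein theorem provides Darboux coordinates $z=q+ip\in\C^2$ near $D$ in which $c$ is the conjugation and $D=\{|q|\le1,\ p=0\}$. Put $e(\theta)=(\cos\theta,\sin\theta)$. Near $\partial D$ the curve has a parametrization
$$q=e(\theta)+O(s^2),\qquad p=s\,v(\theta)+O(s^3),$$
with $c$ acting by $s\mapsto-s$. Since $C$ is symplectic, we may normalize $s$ so that $e'\cdot v=1$. The conic $z_1^2+z_2^2=1$ has such a parametrization with $v=e'$. Interpolate linearly between the two, using an even cut-off function of $s$ with small support. Throughout the interpolation $\omega(\partial_\theta,\partial_s)=1+O(s^2)$, and $(\arg q,\,q_1p_2-q_2p_1)$ is $C^1$-close to $(\theta,s)$. So this is an isotopy, after which $C$ coincides with the conic near $D$.

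In the unitary coordinates $u_\pm=(z_1\pm iz_2)/\sqrt2$ consider the surfaces
$$u_+=ae^{i\theta},\quad u_-=be^{-i\theta},\qquad a,b\ge0,\quad a^2-b^2=\mu,\quad ab=\gamma(\mu),$$
where $\gamma$ is a smooth even function with $0\le\gamma\le\frac12$. They are real, and they are symplectic because $\omega$ restricts to $\frac12d\mu\wedge d\theta$. The conic corresponds to $\gamma\equiv\frac12$. On these surfaces $|p|^2\le|\mu|/2$ and $|q|^2\le1+|p|^2$. Thus a change of $\gamma$ on a short interval around $0$ moves $C$ only in a small neighborhood of $D$. Decrease $\gamma$ in this way until it vanishes near $0$. The limit has the node $u_+u_-=0$, and the preceding surfaces can be taken to be its smoothings $u_+u_-=\delta$.
\end{proof}

Next, let $(X,c)$ be the blow-up of $\C P^2$ at a real point, and $\Omega$ a real symplectic form on it. Let $E$ be a real symplectic $(-1)$-sphere, and $C\not\supset E$ a real symplectic curve with $C\cdot E\le2$. A {\it collar} is a real identification $\psi$ of a neighborhood of the exceptional curve in the blow-up of $\C^2$ with a neighborhood of $E$, such that $\psi^*\Omega$ tames the complex structure and $\psi^{-1}(C)$ is holomorphic. A collar allows us to contract $E$ to a point $p$. Near $p$, the image of $C$ is empty, or nonsingular, or has a node or an ordinary cusp.

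We equip the contraction with a real closed form which equals $\Omega$ outside a small ball about $p$ and tames the complex structure inside it. Such forms constitute a convex set. To construct one, let $\pi$ be the projection of the collar to $E$, let $r$ be the radius in $\C^2$, and put $\Omega'=\pi^*(\Omega|_E)+dd^cr^2$. This form is K\"ahler, and $\Omega'-\Omega=d\alpha$ with $\alpha=O(r)$. If $\chi(r)$ is a cut-off function with small support and small $r\chi'(r)$, then $\Omega+d(\chi\alpha)$ is taming and equals $\Omega'$ near $E$. Off $E$ we have $\pi^*(\Omega|_E)=dd^ch$, where $h\to-\infty$ at $E$. It remains to compose $h$ with a convex nondecreasing function which is constant near $-\infty$ and is the identity above a low level.

We call the smoothings of the contracted curve the {\it plane images} of $C$.

\begin{lemma}[Blowing down in families]\label{down}
{\rm(1)} The set of deformation classes of plane images does not change under a smooth variation of $(\Omega,E,C,\psi)$.

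{\rm(2)} Let $C$ be transverse to $E$, and let $TX|_E$ carry a real tame complex structure $I$ preserving $TE$ and the tangent planes of $C$ at $C\cap E$. Then a collar exists, it can be chosen to depend smoothly on a parameter, and the above set does not depend on the collar.
\end{lemma}

\begin{proof}
(1) By isotopy extension we may keep $\psi$ fixed. By convexity, the forms on the contraction may be chosen to vary smoothly. For a real node or cusp, the discriminant divides the base of the real versal deformation into two components, and both are adjacent to each real point of the discriminant. Therefore the set of classes of smoothings is locally constant, also at the moments when a node turns into a cusp.

(2) Since $E^2$ is odd, $E$ has real points. So $E$ with its normal bundle is equivariantly isomorphic to $\C P^1$ with $O(-1)$, conformally on the base and complex linearly on the fibers. Choose a real $I$-complex complement to $TE$ containing the tangent planes of $C$. Extend it to a real tubular neighborhood in which $C$ consists of fibers. This is a collar, and the construction works with a parameter.

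Any collar can be varied to one of this kind, because a nonsingular or nodal germ is linearized by a real biholomorphism tangent to the identity. For fixed $I$, the choices above form a connected set modulo the action of $GL_2(\R)$ on $\C^2$, and this action does not affect plane images. Finally, the set of possible $I$ is connected: if $I_0$ is one of them, the Cayley transform $I\mapsto(I+I_0)^{-1}(I-I_0)$ makes the taming condition convex and the other conditions linear. Now apply (1).
\end{proof}

Let now $\pr:X\to B$ be a smooth $\C P^1$-bundle with structure group $PGL_2(\C)$ over a sphere with a complex structure $j$. Let $c$ be anti-holomorphic on the fibers and on $B$. Consider the almost complex structures on $X$ which are standard on the fibers and make $\pr$ holomorphic. They form an affine space. Indeed, in a smooth local trivialization $(z,w)$, with $z$ holomorphic on $B$, their $(0,1)$-vectors are spanned by $\partial_{\bar w}$ and $\partial_{\bar z}+\beta(z,w)\partial_w$. We say that such a structure is {\it M\"obius} where $\beta$ is a polynomial of degree at most 2 in $w$. M\"obius structures are integrable, as they come from $\bar\partial$-operators over a curve.

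A real surface $C\subset X$ containing no fiber is {\it braided} ({\it cf.} \cite{AK}) if near each of its points it is a nonsingular holomorphic curve for some M\"obius structure. This condition is automatic where $C$ is transverse to the fibers, so $j$ matters only near the critical values of $\pr|_C$. In a {\it braided isotopy}, the curve, $j$ and the local M\"obius structures vary smoothly. A braided curve is {\it simple} if the critical points of $\pr|_C$ are nondegenerate and lie in distinct fibers. We fix a real positive area form $\sigma$ on $B$.

\begin{lemma}[Braiding, {\it cf.} \cite{T}]\label{braid}
{\rm(1)} Let $J$ be real, let $X\to B$ be an equivariant fibration by $J$-spheres, and let $C$ be a nonsingular real $J$-curve containing no fiber. An arbitrarily $C^1$-small equivariant isotopy makes $C$ simple and braided for a suitable $j$.

If $E$ is a real $J$-holomorphic section transverse to $C$, the isotopy can be chosen to keep $C\cap E$ fixed and the tangent planes of $C$ there $J$-complex. Moreover, at its end $C$ and $E$ are holomorphic near each common point for one M\"obius structure.

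{\rm(2)} For a braided isotopy $(C_t,j_t)$, $0\le t\le 1$, there is a smooth family of real structures $J_t$ in the above affine spaces such that $C_t$ is $J_t$-holomorphic and $J_t$ is M\"obius near $C_t$. One can prescribe $J_0$ and $J_1$ among such structures. If a closed form $\Omega$ is positive on the fibers, then $\Omega+K\pr^*\sigma$ tames all $J_t$ for large $K$.
\end{lemma}

\begin{proof}
(1) At a point of tangency with a fiber choose coordinates $(z,w)$ of a trivialization whose differentials are $J$-linear at this point. All choices are made equivariantly. By the similarity principle, $C$ is a graph $z=aw^k+O(|w|^{k+1})$ with $a\ne0$ and $k\ge2$. Cutting off the remainder in a small disc creates no critical points. Next, replace $aw^k$ near $0$ by $aw^k+\epsilon w$. The curve still passes through the origin with a complex tangent plane, and its critical points are now nondegenerate and different from the origin. Small translations in $z$ near these points separate the critical values from each other and from $\pr(C\cap E)$. Near each critical value, define $j$ by the corresponding coordinate $z$.

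Near a point of $C\cap E$ we may write $E=\{w=0\}$ and $C=\{w=h(z)\}$. The intersection is positive and transverse, so $h$ is an orientation-preserving local diffeomorphism. We choose $j$ there so that $h$ is holomorphic.

(2) Near one fiber and one value of $t$, patch the given local structures by cut-off functions of $w$. The required properties are preserved by convex combinations whose coefficients depend only on $(z,t)$. So we may use a partition of unity on $B\times[0,1]$ and then average over $c$. The last assertion follows by compactness, since $\pr^*\sigma(v,J_tv)\ge0$, with equality only for vertical $v$.
\end{proof}

\section{Proofs}
We treat the ruled case first, and then reduce the plane curves to it by surgery. Everything rests on the following statement.

\begin{theorem}\label{key}
Let $C$ be a simple braided curve of degree $4$ over $B$ with $N$ critical values, $0<N\le24$. Then there is a braided isotopy from $C$ to a curve which is holomorphic for a real M\"obius structure defined on the whole of $X$.
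\end{theorem}

The proof takes the next four subsections. It uses the modulus of the four points in a fiber, which is a topological substitute for the cubic resolvent of \cite{OS}. The passage from a graph to an algebraic curve follows the idea of the real dessins of \cite{O1,DIK}. Our graphs also resemble the charts of \cite{KMMW}.

\subsection*{The period map}
The Teichm\"uller space of a sphere with four marked points is the upper half-plane $\HH$. The extended mapping class group $G=PGL_2(\Z)\ltimes(\Z/2)^2$ acts on the universal family, and it acts on $\HH$ through $PGL_2(\Z)$; see \cite{FM}. The stabilizer of one marked point maps isomorphically onto $PGL_2(\Z)$.

Let $\Sigma\subset B$ be the set of critical values, and $\R B$ the fixed set of $c$ in $B$. Let $\tilde B$ be the universal cover of $B\setminus\Sigma$, and $\Pi$ the group of all lifts of $\operatorname{id}$ and $c$ to $\tilde B$. Over $B\setminus\Sigma$, the triple $(X,C,c)$ is induced from the universal family by a homomorphism $\Pi\to G$ and an equivariant smooth map $\tau:\tilde B\to\HH$.

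Near each critical fiber take a trivialization in which the ramified branch is holomorphic, and make the two other sheets constant by a braided isotopy. Then, up to the action of $PSL_2(\Z)$,
\begin{equation}\label{log}
\tau=\frac1{2\pi i}\log z
\end{equation}
for a holomorphic coordinate $z$ centered at the critical value. An equivariant homotopy of $\tau$ which is constant near $\Sigma$ produces a family of real bundles with braided curves. Trivializing this family, we get a braided isotopy. Any two equivariant maps which agree near $\Sigma$ are joined by such a homotopy, along the geodesics of $\HH$. Our aim is to make $\tau$ holomorphic.

By {\it triangles} we mean the translates of the ideal triangle $(0,1,\infty)$, and by {\it sides} their sides. The mirror of a reflection in $PGL_2(\Z)$ is either a side or an {\it altitude}, that is, a translate of the line $\operatorname{Re}\tau=\frac12$. An altitude crosses exactly one side, at its midpoint. Each lift of a component of $\R B\setminus\Sigma$ is mapped into a mirror, and by \eqref{log} the two kinds of mirrors alternate at real points of $\Sigma$. An interval mapped into an altitude is called a {\it gap}. An interval mapped into a side is a {\it zigzag} if at its two ends $\tau$ tends to different ends of the side, and an {\it oval interval} otherwise.

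\begin{lemma}\label{zigzag}
There is a braided isotopy from $C$ to a simple curve without zigzags.
\end{lemma}

\begin{proof}
The slope of a vertex, taken modulo 2, determines a partition of the four points into two pairs. The two ends of a side give different partitions, and the reflection in a side preserves all three partitions. So over a zigzag the four points either are all real or form two conjugate pairs. The second case is impossible: the colliding pair is $c$-invariant, so both ends would give the same partition.

Thus the two colliding pairs have exactly one point in common, and the fourth sheet is a real section over a real disc $U$ around the closure of the zigzag. The monodromy over $U$ takes values in the stabilizer $PGL_2(\Z)$ of this sheet. By \eqref{log}, it is generated by the reflection in the side and by the reflections in the two altitudes of an adjacent triangle which issue from the ends of this side. Hence it is the same for all zigzags. In particular, it is that of the model
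$$\{w^3-3w=z\}\cup\{w=\infty\}.$$
Identify $U$ equivariantly with a large disc in the base of the model, matching the coordinates \eqref{log}. A geodesic homotopy, cut off near $\partial U$, makes $C$ equal to the model over a slightly smaller disc, and we take the standard $j$ there. Now replace $w^3-3w$ by $w^3+bw$, where $b$ runs from $-3$ to $3$ near the center and is cut off back to $-3$ where $|z|$ is large. This braided isotopy replaces two real critical values by two imaginary ones. Repeat as long as there is a zigzag.
\end{proof}

\subsection*{Charts}
Assume from now on that there are no zigzags. We put $\tau$ in a convenient position by a homotopy.

On each gap we make $\tau$ cross a side at most once, and transversally. The crossing point is called {\it white}. Along an oval interval, the signed distance from $\tau$ to the side has the form $y\,g(x,y^2)$, where $y$ is a coordinate normal to $\R B$. By \eqref{log}, the signs of $g$ at the two ends are opposite. We arrange that $g(x,0)$ has exactly one zero, a simple one, and call this point a {\it saddle}. If $\R B$ is a circle disjoint from $\Sigma$, the same procedure leaves on it at most one white point, or at most one saddle, according to the kind of the mirror. Elsewhere we make $\tau$ transverse to the sides.

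The preimage of the sides descends to $B\setminus\Sigma$, and its closure is a real graph $\Gamma\subset B$. The vertices of $\Gamma$ are the points of $\Sigma$, of valency 1, and the saddles, of valency 4. There may also be circles without vertices, which we call {\it loops}. The components of $B\setminus\Gamma$ are called {\it regions}. Each lift of a region to $\tilde B$ is labeled by a triangle, and:
\begin{itemize}
\item the labeling is $\Pi$-equivariant;
\item the labels on the two banks of an edge are adjacent triangles, whose common side we assign to this edge, and two labels alternate around a saddle;
\item around a point of $\Sigma$ the labels turn about a vertex as in \eqref{log}.
\end{itemize}
A real graph with such a labeling is called a {\it chart}. We now forget $\tau$, modify the chart, and at the end construct a new map from it.

We regard a region $R$ as a compact planar surface, obtained by cutting $B$ along $\Gamma$. Let $n(R)$ be the number of points of $\Sigma$ on $\partial R$, and let $T$ be the label of a lift of $R$. As we follow $\partial R$ in the positive direction, the side of $T$ assigned to the edge changes only at the points of $\Sigma$, and there it changes to the next side in the positive direction. Hence the monodromy along a boundary circle with $k$ points of $\Sigma$ rotates $T$ by $2\pi k/3$. Since $R$ is planar,
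\begin{equation}\label{three}
n(R)\equiv0\pmod3.
\end{equation}

For a real region $R$, let $\ell(R)$ be the number of segments of $R\cap\R B$ with exactly one white end. A component of $\Gamma$ which is an arc joining two points of $\Sigma$ is called a {\it slit}.

If $\Sigma\cap\R B=\emptyset$, the components of $\Gamma$ are slits, loops, and possibly one component containing the circle $\R B$. In this case every real region has $\ell(R)=0$ and even $n(R)$.

If $\Sigma\cap\R B\ne\emptyset$, follow the two conjugate edges issuing from the saddle of an oval interval. They end at points of $\Sigma$, at another saddle, or at a white point. We call the resulting component a {\it cross}, an {\it even ring}, or an {\it odd ring}, respectively. All other components are slits and loops. The components adjacent to a real region $R$ contribute as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & points of $\Sigma$ & real points of $\Sigma$ & white ends\\ \hline
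pair of conjugate slits & 4 & 0 & 0\\
real slit & 2 & 0 & 2\\
cross & 4 & 2 & 0\\
even ring & 2 & 2 & 0\\
odd ring & 1 & 1 & 1
\end{tabular}
\end{center}
A gap contains at most one white point. So in this case $\ell(R)$ is the total number of white ends, and
\begin{equation}\label{ends}
\ell(R)\le\#(\partial R\cap\Sigma\cap\R B).
\end{equation}

The circle of a ring bounds two discs. The {\it weight} of such a disc is the number of points of $\Sigma$ which lie in the disc or belong to the ring.

\begin{lemma}\label{weight}
If a disc bounded by a ring contains no loops, its weight is at least $8$. If the ring is odd, the weight is at least $10$.
\end{lemma}

\begin{proof}
If the disc contains another ring, then by induction its weight is at least $2+8$. Otherwise it contains a single region $R$. For an even ring, $n(R)$ is even and positive, so $n(R)\ge6$ by \eqref{three}, and the weight is $n(R)+2$. For an odd ring, $n(R)$ is odd. If $n(R)=3$, then the only other component adjacent to $R$ is a real slit, and this contradicts \eqref{ends}. So $n(R)\ge9$, and the weight is $n(R)+1$.
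\end{proof}

\subsection*{Simplifying a chart}
The bound $N\le24$ is used only in the next two lemmas.

\begin{lemma}\label{loops}
There is a chart without loops, with the same monodromy, in which every saddle has a pair of opposite edges ending in $\Sigma$. It coincides with the initial chart near $\R B$, unless $\R B$ is a loop of the latter.
\end{lemma}

\begin{proof}
We use the following {\it band move}. Let a simple path in a region labeled $T$ join two edges which are assigned the same side $e$ of $T$. Thicken the path to a band, delete from $\Gamma$ the two ends of the band, and add its two long sides. Label the band by the other triangle adjacent to $e$. Performed along two disjoint conjugate paths, this move gives a chart. Note that any edge can be joined by such a path to a slit of the same region. Indeed, the monodromy around a slit rotates $T$ nontrivially, and we may wind the path around the slit.

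If there are loops, then there are two disjoint open discs, each bounded by a loop and containing no other loop. One of them, $D$, contains at most 12 points of $\Sigma$. We show how to remove $\gamma=\partial D$ and $c\gamma$ without creating new loops.

{\it Suppose that $cD\ne D$.} Then $D\cap cD=\emptyset$, so $D$ contains only slits. If there are none, then $\gamma\ne c\gamma$ because $N>0$, and we erase both loops. Otherwise, join $\gamma$ by a band to a slit in $D$, and do the same in $cD$. If $\gamma\ne\R B$, the loops are absorbed into slits. If $\gamma=\R B$, the two bands carry different labels, and we keep in $\Gamma$ the real segment which separates them. This creates two saddles whose non-real edges end in $\Sigma$, and no loops remain.

{\it Suppose that $cD=D$.} Then $\gamma$ crosses $\R B$ at two white points, and so $\Sigma\cap\R B\ne\emptyset$. Let $R\subset D$ be the region adjacent to $\gamma$. We draw the path in one half of $B\setminus\R B$. If $R$ contains a pair of conjugate slits, the band move turns them and $\gamma$ into two real slits.

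Assume that there is no such pair. Each of the two segments of $R\cap\R B$ issuing from $\gamma$ ends at a real point of $\Sigma$, which belongs to a cross or to a ring. By Lemma \ref{weight}, at most one ring is adjacent to $R$, since $8+8>12$. If both segments ended on this ring, the ring would be even and they would exhaust $R\cap\R B$. Then $n(R)=2$, contrary to \eqref{three}. So one of the segments ends on a cross.

Let $e$ be the side of $T$ assigned to $\gamma$. The reflection associated with this segment preserves $e$, and it preserves the vertex $v$ of $T$ which corresponds to the other end of the segment. Hence $v$ is opposite to $e$. Starting from $\gamma$, go beside the segment, then beside the cross up to its imaginary tip, and around this tip. Before the tip the assigned side is one containing $v$; after the tip it is $e$. The band move along this path turns $\gamma$ and the cross into a real slit and an odd ring.

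The condition on the saddles holds because the real edges at the saddle of an oval interval end in $\Sigma$. If the circle $\R B$ lies in $\Gamma$ and carries a single saddle, the non-real edges at this saddle end in $\Sigma$.
\end{proof}

\begin{lemma}\label{zeros}
For each real region $R$ of the chart given by Lemma \ref{loops}, the integer $\frac13n(R)-\ell(R)$ is even and nonnegative.
\end{lemma}

\begin{proof}
We may assume that $\Sigma\cap\R B\ne\emptyset$. Let $R$ be adjacent to $f$ pairs of conjugate slits, $s$ real slits, $x$ crosses, $a_0$ even rings and $a_1$ odd rings. By \eqref{ends}, $k=x+a_0-s\ge0$. The table gives
$$n(R)-3\ell(R)=4f+4k-2(a_0+a_1).$$
By \eqref{three} this number is divisible by 6. If it is negative, then $a_0+a_1\ge3+2k$. On the other hand, Lemma \ref{weight}, applied to the discs which the rings cut off from $R$, gives
$$N\ge8a_0+10a_1+2s.$$
If $a_0+a_1\ge4$, then $N\ge32$. If $a_0+a_1=3$, then $k=0$, so $s\ge a_0$ and $N\ge30$. Both cases contradict $N\le24$.
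\end{proof}

\subsection*{From a chart to a holomorphic map}

\begin{proof}[Proof of Theorem \ref{key}]
We construct from the chart of Lemma \ref{loops} an equivariant map $\tau':\tilde B\to\HH$ which is locally an orientation-preserving branched covering.

First we define $\tau'$ on the lifted graph. All edges of one of its components are assigned the same side $e$. Choose a triangle $T$ adjacent to $e$. Orient $e$ as a part of $\partial T$, and orient the edges as parts of the boundaries of the regions labeled $T$. Identify $e$ with $\R$ by the arc length from its midpoint. At a saddle, one pair of opposite edges is incoming and the other is outgoing. Send the saddle to $0$ if all four edges end in $\Sigma$. Otherwise, send it to $-1$ or to $1$ according as the pair ending in $\Sigma$ is incoming or outgoing. An edge between two saddles then runs from $-1$ to $1$. An end in $\Sigma$ corresponds to $-\infty$ if it is initial, and to $+\infty$ if it is terminal. So all edges can be mapped into $e$ monotonically. The rule does not depend on the choice of $T$, and the maps of the edges can be chosen equivariantly.

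Next, let $R$ be a region with a lift labeled $T$. Identify $T$ conformally with the unit disc so that its symmetries become linear. Let the boundary circles of $R$ contain $k_1,\dots,k_b$ points of $\Sigma$. We have $k_i\ge1$, because a boundary circle missing $\Sigma$ would be mapped monotonically into a side. Along the $i$-th circle $\arg\tau'$ increases monotonically by $2\pi k_i/3$. Consider on $\C P^1$ the multivalued function
$$f(\zeta)=P(\zeta)\prod_{i=1}^b(\zeta-p_i)^{-k_i/3},\qquad \deg P=\tfrac13n(R),\quad P(p_i)\ne0.$$
For large $M$, the set $R'=\{|f|\le M\}$ is the complement of small discs about the $p_i$. Along its $i$-th boundary circle $\arg f$ increases monotonically by $2\pi k_i/3$. Identify $R$ with $R'$ by an orientation-preserving homeomorphism respecting the numbering. Then $f/M$ has the required monodromy. After we adjust the homeomorphism in collars of the boundary circles, $f/M$ agrees with $\tau'$ on $\partial R$. This extends $\tau'$ over each non-real region and, by symmetry, over its conjugate.

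If $R$ is real, choose the real structure on $\C P^1$, the points $p_i$ and the homeomorphism equivariantly. Put one simple zero of $P$ in each of the $\ell(R)$ real segments with exactly one white end, and take the other zeros in imaginary conjugate pairs. Lemma \ref{zeros} says that this is possible. The divisor of $f$ is then real. So, after multiplication by a constant, $f/M$ obeys the same equivariance law as $\tau'$. Conjugate pairs of boundary circles are adjusted as before.

A real boundary circle has two fixed points, at which $f/M=\pm\tau'$. The sign is the same at both, because both arguments increase by $\pi k_i/3$ between them. If the sign is $+$, an equivariant adjustment exists. Now compare two circles joined by a real segment. Along the segment, $f/M$ takes values in a diameter which joins a vertex of $T$ to the midpoint of the opposite side. At an end of the segment, $\tau'$ equals the vertex if this end is in $\Sigma$, and the midpoint if it is white. Thus $\tau'$ has opposite values at the two ends exactly when $f$ changes sign in between. Consequently all real circles have the same sign, and we make it $+$ by replacing $f$ with $-f$ if necessary.

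The map $\tau'$ is now defined. It is a local homeomorphism along the edges and has simple branching at the saddles. Near a point of $\Sigma$, with the corresponding vertex placed at $\infty$, the function $\exp(2\pi i\tau')$ is a topological coordinate. Hence $\tau'$ is holomorphic for a real complex structure on the topological sphere $B$. Compose $\tau'$ with a real homeomorphism, equivariantly isotopic to the identity relative to $\Sigma$, which is a diffeomorphism from $B$ onto this Riemann surface. We choose it to match the coordinates \eqref{log} and the branches of the logarithm. Then $\tau'$ is smooth and equals $\tau$ near $\Sigma$.

The geodesic homotopy from $\tau$ to $\tau'$ is a braided isotopy. At its end, the universal family induces over $B\setminus\Sigma$ a real M\"obius structure for which the curve is holomorphic. A M\"obius structure is determined by three disjoint holomorphic sections. So this one agrees with the structures given near the critical fibers, and it extends to $X$.
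\end{proof}

\begin{proof}[Proof of Theorem \ref{ruled}]
Being nonsingular and meeting every fiber, $C$ contains no fiber. Make it simple and braided by Lemma \ref{braid}(1). It remains symplectic and has $N=8-\chi(C)$ critical values. Take the braided isotopy of Theorem \ref{key} and the structures $J_t$ of Lemma \ref{braid}(2), with $J_1$ M\"obius everywhere. The forms $\omega+s\pr^*\sigma$, $s\ge0$, tame $J$ and are positive on the braided curve. Increase $s$ until the form tames all $J_t$, perform the isotopy, and then pass linearly to a real K\"ahler form on the Hirzebruch surface $(X,J_1)$.
\end{proof}

\subsection*{Plane curves}
By Lemma \ref{transport}, to prove Theorem \ref{main} it suffices to show that the given curve is deformation equivalent to an algebraic one. We postpone the sextics without real points. In the other cases we choose a point $p\in\R P^2$ and a real Darboux chart at $p$ as follows.
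\begin{itemize}
\item If $d=3$ or $4$, take $p$ off the curve.
\item If $d=5$, the real locus is nonempty. Take $p$ on it, and make the curve a complex line in the chart by a small isotopy.
\item If $d=6$, the real locus consists of ovals. Contract an innermost oval to a node $p$ by Lemma \ref{oval}.
\end{itemize}
Blow up $p$ in this chart. We get $(X,\Omega,c)$ with an exceptional sphere $E$, and the given curve is isotopic to a plane image of the proper transform $C$. The curve $C$ is transverse to $E$, and $m=C\cdot E$ equals $0,0,1,2$ for $d=3,4,5,6$. It is connected, since two components of a sextic would meet in more than one point.

Choose a real tame $J$, standard near $E$, for which $C$ is holomorphic. Lemma \ref{ruling} gives a ruling with section $E$ and with $k=C\cdot F=d-m$. Make $C$ simple and braided by Lemma \ref{braid}(1). For $d=4,5,6$ we have $k=4$ and $N=12,18,24$. For $d=3$, the curve $C\sqcup E$ has degree 4 over the base and $N=6$. In all cases Theorem \ref{key} gives a braided isotopy $C_t$ of $C$. Choose $J_t$ as in Lemma \ref{braid}(2), with $J_1$ M\"obius everywhere and $E$ holomorphic for $J_0$. The latter is possible by the last assertion of Lemma \ref{braid}(1).

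We claim that $E$ extends to a smooth family $E_t$ of real $J_t$-holomorphic sections. By automatic regularity, such a section persists under a small change of $t$. A Gromov limit of these sections consists of a section of class $[E]-a[F]$ and of $a\ge0$ fibers. The curve $C_t$ is connected and is not a section, so positivity of intersections gives $m-ak\ge0$. As $m<k$, we get $a=0$. Thus $E_t$ exists for all $t$. Since $E^2<0$, it is unique, and therefore real and smooth in $t$.

The structure $J_t$ is M\"obius near $C_t\cap E_t$, and each fiber contains just one point of $E_t$. So a partition of unity on $B\times[0,1]$ gives real M\"obius structures $I_t$ on the whole of $X$ such that $E_t$ is $I_t$-holomorphic, $I_t=J_t$ near $C_t\cap E_t$, and $I_1=J_1$. Each $(X,I_t,c)$ is the blow-up of $\C P^2$ at a real point, with exceptional curve $E_t$. This surface has $H^1(TX)=0$. Hence $\dot I_t$ is the Lie derivative of $I_t$ along a vector field, which can be chosen smooth in $t$ and, by averaging, $c$-invariant. Integrating it, we identify all these surfaces with the standard one. As $C_t$ is $I_t$-holomorphic near $E_t$, we obtain a smooth family of collars for any form $\Omega+K\pr^*\sigma$ which tames all $I_t$ and $J_t$.

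Now follow the plane images. During the initial small isotopy, and during the passage from $\Omega$ to $\Omega+K\pr^*\sigma$, Lemma \ref{down}(2) applies with $I=J$. Lemma \ref{down}(1) applies to these two stages and to the family $(C_t,E_t)$. So the given curve is deformation equivalent to a plane image of $C_1$. The contraction of $E_1$ turns $C_1$ into a real algebraic curve of degree $d$ in $\C P^2$. The form tames the complex structure, so it is joined by a segment to the Fubini-Study form. The curve is nonsingular if $d\le5$, and it has one node or one ordinary cusp if $d=6$. In the latter case, adding small real affine functions to its affine equation gives a versal deformation of the singular point. Thus each smoothing is isotopic to an algebraic sextic, as required.

\subsection*{Sextics without real points}
Here we replace the Lagrangian $\R P^2$ by a symplectic $(-4)$-sphere. The use of this surgery for producing a real ruling is due to V.~Kharlamov and V.~Shevchishin \cite{KS}.

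The complement of the conic $x^2+y^2+z^2=0$ is a disc bundle in $T^*\R P^2$, on which $\conj$ acts fiberwise by $-1$. Remove a smaller disc bundle disjoint from the sextic $C$, and collapse the orbits of the geodesic flow on the boundary \cite{Le}. We get a real symplectic manifold $X$ without real points, containing a real symplectic $(-4)$-sphere $S$ disjoint from $C$. The halves of real lines become symplectic spheres $F$ with $F^2=0$ and $F\cdot S=1$. The two halves of a line are conjugate, so $F\cdot C=3$.

Choose a real tame $J$ for which $C$ and $S$ are holomorphic. We have $(C\sqcup S)\cdot F=4$ and $\chi(C\sqcup S)=-16$, so Lemma \ref{ruling} and Theorem \ref{ruled} apply. They deform $(X,C,S)$ to an algebraic triple, in which $S$ is the negative section of the Hirzebruch surface $\mathbb F_4$ and the base has no real points. Averaging a section, we make $\mathbb F_4\setminus S$ a real line bundle of degree 4. Such a real line bundle is unique up to isomorphism. In it, the curve is given by
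$$w^3+a_1w^2+a_2w+a_3=0,$$
where $a_i$ is a real section of $O(4i)$. Conjugate points lie in distinct fibers, so a singularity at a given point imposes six independent real conditions on $(a_1,a_2,a_3)$. The point depends on four parameters. Hence the singular curves have codimension at least 2, and the nonsingular ones form a connected set $\mathcal A$.

It remains to undo the surgery. By the equivariant symplectic neighborhood theorem, a neighborhood of $S$ is identified with that in the cut of $T^*\R P^2$ at the level determined by the area of $S$. This can be done with a parameter, and it allows us to glue back the disc bundle. Let us compare two identifications. The group of area-preserving diffeomorphisms of $S^2$ commuting with the antipodal map is connected. So, up to isotopy, they differ by a map $g:S^2\to U(1)$ with $g(-x)=\overline{g(x)}$, acting on the normal bundle. Taking a logarithm, we see that $g$ is homotopic, through such maps, to $1$ or to $-1$.

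Thus a triple has at most two inverse surgeries, and the set of their deformation classes is a deformation invariant. Take a real K\"ahler form on $\mathbb F_4$ invariant under $w\mapsto-w$. This real automorphism interchanges the two identifications and preserves the connected set $\mathcal A$. Therefore all curves of $\mathcal A$, with both identifications, give a single deformation class. It contains every real symplectic sextic without real points, and in particular the curve $x^6+y^6+z^6=0$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
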